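\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\Fol}{\mathcal F}
\newcommand{\Lset}{\mathcal L}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{L-spaces among cyclic branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boileau, Boyer and Gordon observed that, for a knot in the 3-sphere, the degrees of the cyclic branched covers that are L-spaces always seem to form an initial interval. We prove that this principle fails for null-homologous knots in L-spaces: every finite, non-empty set of positive integers that is closed under taking divisors is the set of L-space degrees of such a knot. The covers of all other degrees carry co-oriented taut foliations. The question for the 3-sphere itself remains open.
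\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The simplest version of Ozsv\'ath and Szab\'o's Heegaard Floer homology is a finitely generated abelian group $\HFa(Y)$ attached to a closed, oriented $3$-manifold $Y$. If $Y$ is a rational homology sphere then this group has rank at least $|H_1(Y)|$, and $Y$ is called an \emph{L-space} when it is free of exactly that rank~\cite{OSlens}. An L-space carries no co-oriented taut foliation~\cite{OSgenus,Bowden,KR}. The L-space conjecture predicts that, for irreducible rational homology spheres, failing to be an L-space, having such a foliation, and having a left-orderable fundamental group are all equivalent~\cite{BGW,Juhasz}.

Cyclic branched covers are one of the main testing grounds for this conjecture~\cite{GL,BH,BGH}. Let $K$ be a null-homologous knot in a rational homology sphere $Y$. Counting intersections with a Seifert surface modulo $n$ determines an $n$-fold cyclic cover $\Sigma_n(Y,K)$ of $Y$ branched along $K$, with $\Sigma_1(Y,K)=Y$. Write
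\[
\Lset(K)=\{n\geq 1\mid \Sigma_n(Y,K)\text{ is an L-space}\}.
\]
For instance, $\Lset(K)$ is $\{1,\dots,5\}$ for the trefoil, and contains every $n$ for the figure-eight knot. M.~Boileau, S.~Boyer and C.~Gordon pointed out that the known results for knots in $S^3$ suggest a general rule~\cite[Section 1]{BBG}:
\begin{equation}\label{eq:interval}
n\in\Lset(K)\ \text{ and }\ 1\leq m<n\quad\Longrightarrow\quad m\in\Lset(K).
\end{equation}
The evidence is not confined to $S^3$. The L-space covers of genus-one fibered knots in arbitrary manifolds, determined by Boyer and Y.~Hu~\cite{BH}, follow the same pattern. M.~Hedden and T.~Mark showed that $\Lset(K)$ is finite for any fibered knot with non-zero fractional Dehn twist coefficient~\cite{HM}.

One part of~\eqref{eq:interval} has a general explanation. When $m$ divides $n$ there is a map $\Sigma_n(Y,K)\to\Sigma_m(Y,K)$ of non-zero degree. If the covers are irreducible, left-orderability therefore passes from the second to the first~\cite{BRW}, and so the L-space conjecture predicts that $\Lset(K)$ is closed under taking divisors. For $n=2m$, and with coefficients in $\mathbb F_2$, this is a theorem of K.~Hendricks, T.~Lidman and R.~Lipshitz~\cite{HLL}. To our knowledge, it has not been known whether~\eqref{eq:interval} holds for null-homologous knots when $m$ does not divide $n$.

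This paper shows that it does not, and that divisibility is the only constraint obeyed by all the finite sets $\Lset(K)$. Our main result is:

\begin{theorem}\label{thm:main}
Let $L$ be a finite, non-empty set of positive integers which contains every divisor of each of its elements. Then there is a null-homologous knot $K$, with irreducible exterior, in an L-space $Y$, such that all the covers $\Sigma_n(Y,K)$ are rational homology spheres and:
\begin{enumerate}
\item if $n\in L$ then $\Sigma_n(Y,K)$ is an L-space;
\item if $n\notin L$ then $\Sigma_n(Y,K)$ carries a co-oriented taut foliation.
\end{enumerate}
In particular, $\Lset(K)=L$.
\end{theorem}

For example, for any prime $p$ there is a knot whose $p$-fold cover is an L-space, while every other cover of degree at least $2$ has a taut foliation. The manifolds $Y$ that we construct are not integer homology spheres. So Theorem~\ref{thm:main} does not decide~\eqref{eq:interval} for knots in $S^3$, the case in which it was originally proposed. It does show that a proof in that case would have to use more about $S^3$ than the fact that it is an L-space.

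Theorem~\ref{thm:main} rests on a combinatorial criterion. Let $H$ be a finite, connected plane graph with an integer weight $a(v)\geq -1$ at each vertex. Call a non-empty subtree $T\subset H$ \emph{saturated} if
\begin{equation}\label{eq:saturated}
\deg_T(v)=a(v)+2\qquad\text{for every vertex $v$ of $T$.}
\end{equation}
(The subtree need not be an induced subgraph.) We will associate to $H$ a rational homology sphere $Y(\widehat H)$, by a local recipe that is compatible with cyclic covers, and prove:

\begin{theorem}\label{thm:criterion}
If $H$ contains no saturated tree then $Y(\widehat H)$ is an L-space. If $H$ contains a saturated tree then $Y(\widehat H)$ carries a co-oriented taut foliation.
\end{theorem}

The manifold $Y(\widehat H)$ is a surgery on a chainmail link. The first half of Theorem~\ref{thm:criterion} is a small extension of a deletion--contraction argument of I.~Agol~\cite{Agol}, who treated non-negative weights; that argument is modeled on the one for alternating links in~\cite{OSdouble}. When $H$ is a tree, $Y(\widehat H)$ is a graph manifold, and for graph manifolds the relation between L-spaces and foliations is understood~\cite{Nemethi,BC,HRRW}. The work in the second half lies in handling the cycles of $H$. We first foliate the graph manifold associated to a spanning tree, in such a way that the part of the projection plane outside the tree lies in one leaf. Each missing edge is then restored by a surgery inside a standard foliated handlebody.

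To deduce Theorem~\ref{thm:main}, we encode a generically immersed arc $\gamma$ in an annulus by a weighted graph. The $n$-fold cover of this graph contains a saturated tree exactly when $\gamma$ lifts to an \emph{embedded} arc in the $n$-fold cover of the annulus. This turns the problem into one about horizontal chords of a plane curve. P.~L\'evy observed that a curve can have chords of a given length and yet miss a shorter length~\cite{Levy}, and H.~Hopf determined which sets of lengths can be missed~\cite{Hopf}. We use a variant of L\'evy's example.

The paper is arranged as follows. Section~\ref{sec:graphs} introduces the surgery diagrams and gives a sufficient condition for them to be L-spaces. Section~\ref{sec:local} constructs two local models for foliations, and Section~\ref{sec:trees} foliates the manifolds associated to trees. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. In Section~\ref{sec:arcs} we pass from arcs to graphs, prove Theorem~\ref{thm:main}, and work out the smallest case. Section~\ref{sec:sphere} lists what is left open.

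\subsubsection*{Conventions}
Homology has integer coefficients. Foliations are topological and of codimension one, and \emph{taut} means that every leaf meets a closed transversal. The theorem that L-spaces have no co-oriented taut foliations holds in this generality, by~\cite{Bowden,KR} together with~\cite{Calegari,CKR}. We write $\sh(r)$ for the translation of $\RR$ by $r$, and $\mathcal G$ for the group of increasing homeomorphisms of $\RR$ that commute with $\sh(1)$.

\section{Some surgery diagrams}\label{sec:graphs}

\subsection{The manifold associated to a weighted graph}
Let $\Pi$ be the plane $\{z=0\}$ in $\RR^3\subset S^3$.

\begin{definition}
A \emph{weighted graph} is a finite graph $G\subset\Pi$, possibly with loops and multiple edges, in which each vertex $v$ carries an integer $a(v)$, its \emph{weight}, and a finite list of rational numbers in $(0,1)$, its \emph{pendants}. The \emph{mass} $m(v)$ is the sum of the weight and the pendants of $v$. For a set $S$ of vertices, put $a(S)=\sum_{v\in S}a(v)$.
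\end{definition}

Thicken the vertices of $G$ to disjoint disks $\Delta_v\subset\Pi$. Let $Y(G)$ be the result of surgery on the link with the following components.
\begin{itemize}
\item For each vertex $v$, the circle $U_v=\bdy\Delta_v$, with coefficient $a(v)$.
\item For each edge $e$ from $u$ to $v$, a circle $C_e$ with coefficient $-1$. It runs just above $e$, passes down through $\Delta_v$, returns just below $e$, and passes up through $\Delta_u$.
\item For each pendant $r$ of $v$, a small meridian of $U_v$, with coefficient $-1/r$.
\end{itemize}
Blowing down the circles $C_e$ turns the $U_v$ into an alternating chainmail link~\cite{Agol}.

Orient each $U_v$ counterclockwise and let $h_v$ be its meridian. In rational homology, the meridian of the circle for a pendant $r$ of $v$ is $rh_v$. If $C_e$ joins distinct vertices $u$ and $v$, and is oriented to link $U_v$ positively, then its meridian is $h_v-h_u$. The relation coming from $U_v$ is therefore
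\begin{equation}\label{eq:vertex}
m(v)h_v+\sum_{e=uv}(h_v-h_u)=0.
\end{equation}
Let $M(G)$ be the matrix of these relations, that is, the Laplacian of $G$ plus the diagonal matrix of masses. If all the masses are positive then $M(G)$ is positive definite, and
\begin{equation}\label{eq:order}
|H_1(Y(G))|=q(G)\det M(G),
\end{equation}
where $q(G)$ is the product of the denominators of all the pendants.

\subsection{Deletion and contraction}
Write $G-e$ and $G/e$ for the results of deleting and contracting an edge. In a contraction, the two weights are added and the two lists of pendants are combined. The next lemma is in~\cite[Sections 2 and 3]{Agol}; we recall the proof because of the pendants.

\begin{lemma}\label{lem:del-con}
Suppose all the masses of $G$ are positive. If $e$ is a loop then $Y(G)\cong Y(G-e)$. Otherwise, the surgeries on $C_e$ with coefficients $-1$, $\infty$ and $0$ give $Y(G)$, $Y(G-e)$ and $Y(G/e)$, and
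\[
|H_1(Y(G))|=|H_1(Y(G-e))|+|H_1(Y(G/e))|.
\]
\end{lemma}

\begin{proof}
If $e$ is a loop at $v$, close it up by an arc in $\Delta_v$. The resulting circle is the equator of a sphere which contains $C_e$ and meets the rest of the link in two points of $U_v$. These lie on the same side of $C_e$, so $C_e$ is a split unknot and can be blown down.

Now let $e$ join $u\neq v$. The claim about $\infty$ is clear. If $C_e$ has coefficient $0$, slide $U_u$ over $U_v$ using a band along $e$. Then $C_e$ becomes a $0$-framed meridian of $U_v$, and this pair can be erased. What remains is the diagram of $G/e$. Finally, $M(G)=M(G-e)+\xi\xi^T$, where $\xi$ is the difference of the basis vectors for $u$ and $v$. Hence $\det M(G)=\det M(G-e)+\det M(G/e)$, and we apply~\eqref{eq:order}.
\end{proof}

\subsection{A source of L-spaces}
We use the following consequence of the surgery exact triangle~\cite[Proposition 2.1]{OSlens}. Suppose $Y$, $Y_0$ and $Y_1$ are rational homology spheres obtained by filling a manifold with torus boundary along three slopes at pairwise distance one. If $Y_0$ and $Y_1$ are L-spaces and $|H_1(Y)|=|H_1(Y_0)|+|H_1(Y_1)|$, then $Y$ is an L-space.

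\begin{proposition}\label{prop:L-space}
Suppose that each vertex of $G$ has at least two pendants equal to $2/3$, and that $a(S)\geq-1$ for every set $S$ of vertices spanning a connected subgraph. Then $Y(G)$ is an L-space.
\end{proposition}

\begin{proof}
The hypotheses make all the masses positive, and they are inherited by $G-e$ and $G/e$. By Lemma~\ref{lem:del-con} and induction, we may assume that $G$ has no edges. A connected sum of L-spaces is an L-space, so we may also assume that $G$ is a single vertex.

If its only pendants are $2/3$ and $2/3$, then $Y(G)$ is a lens space. Suppose the result is known for a vertex $G'$ of mass $m$, and add one more meridian, with coefficient $-t/s$ for coprime $s,t\geq0$. The first homology of the resulting manifold has order $q(G')(tm+s)$. For $(s,t)=(0,1)$ the manifold is $Y(G')$, and for $(s,t)=(1,0)$ it is a connected sum of lens spaces. Every other pair is the sum of two Farey neighbors which are closer to these two, and the order is additive. So all of these manifolds are L-spaces.
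\end{proof}

\section{Two local models}\label{sec:local}

\subsection{Holonomy on a planar surface}
The first model is an extremal case of the theory of foliations transverse to Seifert fibrations~\cite{EHN,JN}. Call $t\in\mathcal G$ \emph{hyperbolic} if it has a fixed point, and the induced homeomorphism of $\RR/\ZZ$ has exactly two fixed points, one attracting and one repelling. The hyperbolic elements form a single conjugacy class in $\mathcal G$.

\begin{lemma}\label{lem:polygon}
Let $r_1,\dots,r_k\in(0,1)$ have sum greater than $2$, and let $d\geq1$. Then there are elements $g_i\in\mathcal G$ conjugate to $\sh(r_i)$, and hyperbolic elements $t_j\in\mathcal G$, with
\[
g_1\cdots g_k\,t_1\cdots t_d=\sh(2-d).
\]
\end{lemma}

\begin{proof}
Work in the Klein model of the hyperbolic plane, and consider the circle of radius $\rho$ about the origin. Take two tangent lines whose points of tangency subtend an angle $\theta<\pi$ at the origin. If $\cosh\rho\,\sin(\theta/2)<1$, they meet with exterior angle $\psi$, where $\sin(\psi/2)=\cosh\rho\,\sin(\theta/2)$. If $\cosh\rho\,\sin(\theta/2)>1$, they meet outside the closed disk. Put
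\[
\theta_i=2\arcsin\frac{\sin(\pi r_i/2)}{\cosh\rho},\qquad
\theta_\infty=2\arcsin\frac{1}{\cosh\rho}.
\]
As $\rho$ increases from $0$ to $\infty$, the sum $\sum\theta_i+d\,\theta_\infty$ decreases from a number greater than $2\pi$ to $0$. Choose $\rho$ so that it is slightly less than $2\pi$, and enlarge the last $d$ angles to make up the difference. We obtain a convex polygon around the origin with $k$ vertices of exterior angles $\pi r_i$, and $d$ vertices outside the closed disk. Each of its sides meets the open disk.

Let $s_1,\dots,s_{k+d}$ be the reflections in the sides, in cyclic order, and let $e_i=s_is_{i+1}$. Then $e_1\cdots e_{k+d}=1$. For the right choice of cyclic direction, $e_i$ is the rotation by $2\psi$ at a vertex of exterior angle $\psi$. At a vertex outside the closed disk it is a hyperbolic isometry. Let these isometries act on the circle at infinity $\RR/\ZZ$. Lift $e_i$ to $\tilde e_i\in\mathcal G$, with translation number $\psi/\pi$ at vertices in the open disk and $1$ at the others.

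Now shrink the polygon to the origin by Euclidean dilations. The lifts $\tilde e_i$ vary continuously, since $\psi\to\pi$ as a vertex approaches the boundary of the disk. Their product is an integer translation, so it is constant. In the limit the $e_i$ are rotations about the origin and the exterior angles add up to $2\pi$, so the product is $\sh(2)$. Take $g_i=\tilde e_i$ and $t_j=\sh(-1)\tilde e_{k+j}$.
\end{proof}

\subsection{The clasp handlebody}\label{sec:clasp}
In the $xz$-plane, let $Q$ be the union of two annuli, centered at $(\pm2,0)$, and a thin band along the $x$-axis joining them. Choose a closed, nowhere zero $1$-form $\omega_0$ on $Q$ with period $1$ around each annulus, whose leaves are horizontal in the band and cross each annulus from one boundary circle to the other. The positive direction is upward in the band, so it runs around the two annuli in opposite senses. Let
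\[
V=\{(x,y,z)\mid (x,z)\in Q,\ |y|\leq2\}.
\]
This is a genus-two handlebody, foliated by the pullback of $\omega_0$. It contains the following closed transversals.
\begin{itemize}
\item The cores $c_\pm$ of the two annuli, at the level $y=3/2$.
\item Parallel copies $b_\pm$ of these cores, very close to $\bdy V$.
\item A knot $J$ in $|y|\leq1$. Its projection to $Q$ is a figure eight which goes once around each annulus and has its crossing in the band. The two points over the crossing have $y=\pm1$, and $y$ is monotone along each lobe.
\end{itemize}
There are two choices for the crossing of $J$, and everything below applies to both. Let $V_N$ be the result of surgery on $V$ with coefficient $-N$ on $c_+$ and $c_-$, coefficient $2$ on $J$, and coefficient $-3/2$ on each of $3N-3$ small meridians of $J$. Coefficients are measured in $S^3$.

\begin{lemma}\label{lem:clasp}
For all sufficiently large $N$, the manifold $V_N$ has a co-oriented foliation which agrees with $\omega_0$ near $\bdy V$, and each of whose leaves meets the closed transversal $b_+$ or $b_-$.
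\end{lemma}

\begin{proof}
Orient $J$ and $c_\pm$ so that $\omega_0$ is positive on them. Remove thin tubular neighborhoods of these three curves, foliated by meridian disks, and call the result $X$. Choose coordinates on the three new boundary tori in which $\omega_0$ is linear.

The cycle $J-c_+-c_-$ is null-homologous in $V$. So the cohomology class
\[
\lk(\,\cdot\,,J)-\lk(\,\cdot\,,c_+)-\lk(\,\cdot\,,c_-)
\]
is represented by a closed $1$-form $\eta$ on $X$ which vanishes on a collar of $\bdy V$ containing $b_\pm$. We may take $\eta$ to be linear on the three tori. The three curves have pairwise linking numbers zero, so $\eta$ vanishes on their Seifert longitudes $\lambda$.

For large $N$, the form $\omega=\omega_0-\eta/N$ is nowhere zero. Its periods on the meridians and longitudes are
\[
\omega(\mu_J)=-\tfrac1N,\quad\omega(\lambda_J)=2,\qquad
\omega(\mu_{c_\pm})=\tfrac1N,\quad\omega(\lambda_{c_\pm})=1.
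\]
So $\omega$ foliates the tori around $c_\pm$ by circles of slope $-N$, and we cap these off with disks. It foliates the torus around $J$ by circles of slope $2N$. In $V_N$, that torus bounds a Seifert fibered space over a disk, with fiber $\mu_J$, in whose rational homology
\[
\lambda_J+\bigl(2+\tfrac23(3N-3)\bigr)\mu_J=\lambda_J+2N\mu_J=0.
\]
This piece therefore fibers over the circle, with fibers meeting its boundary in slope $2N$. Gluing in this fibration completes the foliation.

Each point in the support of $\eta$ is joined to $b_+\cup b_-$ by a path in a leaf of $\omega_0|_X$ which avoids $\bdy V$. By compactness, the same holds for the leaves of $\omega$ when $N$ is large. A leaf of $\omega$ that misses the support of $\eta$ is a leaf of $\omega_0$, so it also meets $b_+\cup b_-$. Finally, every leaf in the three filled-in pieces reaches $X$.
\end{proof}

From now on, fix an integer $N\geq3$ for which Lemma~\ref{lem:clasp} holds.

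\section{The manifolds associated to trees}\label{sec:trees}

Throughout this section, $\Gamma$ is a weighted graph which is a tree. Let $R\subset\Pi$ be the disk formed by the $\Delta_v$ and thin strips along the edges, and let $D$ be the closure of $(\Pi\cup\{\infty\})\setminus R$.

\subsection{The mapping torus}
Change the coefficient of each $U_v$ to $0$, and compensate by adding a meridian of $U_v$ with coefficient $-1/a(v)$. (This coefficient is $\infty$ if $a(v)=0$.) We call this meridian and the pendant meridians the \emph{marked circles} at $v$. Each of them has coefficient $-1/r$, where its \emph{label} $r$ is either $a(v)$ or a pendant of $v$.

\begin{lemma}\label{lem:torus}
The exterior in $Y(\Gamma)$ of the cores of the surgeries on the marked circles is the mapping torus $E$ of a homeomorphism $\phi$ of a planar surface $F$, with the following properties.
\begin{enumerate}
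\item The surface $F$ consists of a planar surface $P_v$ for each vertex and an annulus $A_e=S^1\times[0,1]$ for each edge, glued according to $\Gamma$. The map $\phi$ is the identity on each $P_v$, and is a Dehn twist on each $A_e$, rotating each circle $S^1\times\{s\}$.
\item The meridians of $U_v$ through points of $\bdy D$ are fibers of $P_v\times S^1$, and represent $h_v$.
\item A slightly smaller copy of $D$ lies in a page $F$. It meets each $P_v$ in a disk and each $A_e$ in a rectangle $(\text{arc})\times[0,1]$.
\item For a suitable orientation of $F$, the boundary circle of $P_v$ at an edge $uv$ represents $h_v-h_u$ on the adjacent torus. At a marked circle with label $r$, the boundary circle $\delta$ of $P_v$ satisfies $\delta=rh_v$ in the rational homology of the surgery solid torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be the upper half-space together with $\infty$, and attach a $2$-handle to $B$ along each $U_v$. The double of the resulting manifold is the $0$-surgery on $\bigcup U_v$, and $C_e$ is the double of an arch over $e$. Remove a tube around each arch, and call the result $W$. It has an outer boundary component, which contains $D$, and an inner one, which contains the walls of the tubes. Surgery on $C_e$ with coefficient $-1$ amounts to gluing the wall of the tube to its mirror image by a Dehn twist. So surgery on the $U_v$ and the $C_e$ gives two copies of $W$, glued by the identity on the outer boundary and by a product of Dehn twists on the inner boundary.

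The $2$-handles, together with the thickened half-disks under the arches, form a product $R\times[0,1]$ joining the outer boundary to the inner one. The rest of $W$ is a ball, which meets this product in $\bdy R\times[0,1]$. So the product structure extends, and $W\cong(R\cup D)\times[0,1]=S^2\times[0,1]$. On the inner boundary, the copy of $D$ consists of one disk in each $\Delta_v$ and the upper half of each tube. A meridian of $U_v$ is the double of an arc in $\bdy R\times[0,1]$. Pushing the marked circles into the $2$-handles and removing them gives (1), (2) and (3).

The surface $P_v$ is the punctured disk $\Delta_v$, capped off by the surgery on $U_v$. Its boundary circles are the meridians of the marked circles and of the $C_e$, where all of these components are oriented to link $U_v$ positively. So (4) is the computation that gave~\eqref{eq:vertex}.
\end{proof}

Let $\Phi$ be the suspension flow on $E$. On $P_v\times S^1$ its orbits are the fibers. Over the annulus $A_e$ of an edge $uv$, the mapping torus is $T^2\times[0,1]$, and on $T^2\times\{s\}$ the flow is linear with direction $(1-s)h_u+sh_v$.

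\subsection{A foliation containing the outer disk}

\begin{proposition}\label{prop:tree}
Suppose that each vertex of $\Gamma$ has weight at least $-1$ and pendants with sum greater than $2$, and that $\Gamma$ contains a saturated tree $T$. Let $c_1,\dots,c_l$ be meridians of the $U_v$ through distinct points of $\bdy D$. Then $Y(\Gamma)$ has a co-oriented foliation $\Fol$ such that $D$ lies in a leaf, each $c_i$ is a closed transversal, and every leaf meets every $c_i$ and some closed transversal.
\end{proposition}

\begin{proof}
We first construct a foliation of $E$ transverse to $\Phi$, and then move $D$ into a leaf.

\smallskip
\emph{Step 1: the part outside $T$.} Put $x_v=1$ for $v\in T$, and define $x_v$ at the other vertices by the equations
\begin{equation}\label{eq:harmonic}
m(v)x_v+\sum_{e=uv}(x_v-x_u)=0\qquad(v\notin T).
\end{equation}
All the masses are positive. So there is a unique solution, and the maximum principle gives $0<x_v<1$ for $v\notin T$.

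For an edge $uv$ not in $T$, foliate $T^2\times[0,1]$ by the linear $1$-form with periods $x_u$ on $h_u$ and $x_v$ on $h_v$. This form is positive on $\Phi$. For $v\notin T$, foliate $P_v\times S^1$ by the sum of $x_v\,dt$ and a closed $1$-form on $P_v$. We ask that the latter have period $x_v-x_u$ on the boundary circle at each edge $uv$, and period $rx_v$ on the boundary circle at each marked circle with label $r$. By~\eqref{eq:harmonic} these periods add up to zero, so such a form exists. We choose it to match the linear forms along the boundary.

\smallskip
\emph{Step 2: the edges of $T$.} For an edge $uv$ of $T$, take coordinates $(\theta,t)\in(\RR/\ZZ)^2$ on $T^2$ in which the $t$-circles represent $h_u$ and the $\theta$-circles represent $h_v-h_u$. Foliate $T^2\times[0,1]$ by the kernel of
\[
dt-\tfrac12\sin(2\pi t)\,d\theta .
\]
This form is positive on $\Phi$. On each torus there are exactly two closed leaves, of class $h_v-h_u$, one attracting and one repelling. So, seen from either end of the edge, the holonomy around the boundary circle is a hyperbolic element of $\mathcal G$.

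\smallskip
\emph{Step 3: the vertices of $T$.} Let $v\in T$, and put $d=\deg_T(v)$. On the torus at a marked circle with label $r$, take the linear foliation by circles of the surgery slope. All the boundary tori of $P_v\times S^1$ are now foliated transversely to the fibers. With a suitable direction for the fiber coordinate, the holonomies are conjugate to:
\begin{itemize}
\item $\sh(r)$, for each pendant $r$ of $v$;
\item $\sh(1-x_u)$, for each edge $uv$ not in $T$;
\item a hyperbolic element, for each of the $d$ edges in $T$;
\item $\sh(a(v))$, at the remaining marked circle.
\end{itemize}
In the second case $u\notin T$, because $\Gamma$ is a tree. So the numbers in the first two cases lie in $(0,1)$, and their sum is greater than $2$. Since $T$ is saturated, $a(v)=d-2$. Lemma~\ref{lem:polygon} therefore gives a homomorphism $\pi_1(P_v)\to\mathcal G$ with these conjugacy classes on the boundary. Its suspension is a foliation of $P_v\times S^1$ transverse to the fibers. After a fiber-preserving isotopy in a collar, it agrees with the given foliations on the boundary.

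We now have a foliation of $E$, co-oriented by $\Phi$. It meets each boundary torus in circles of the surgery slope, so it extends over $Y(\Gamma)$ by meridian disks. A leaf that enters $P_v\times S^1$ meets every fiber of that piece, and continues into each adjacent piece. So every leaf meets every fiber of every $P_v\times S^1$.

\smallskip
\emph{Step 4: moving $D$.} Let $q_i$ be the point at which $c_i$ meets $D$. By Lemma~\ref{lem:torus}(3), $D$ collapses onto a tree $\tau$ which contains the $q_i$ and crosses each $A_e$ in one arc $\{\mathrm{pt}\}\times[0,1]$. After an isotopy fixing the $c_i$, we may assume that $D$ is as thin a neighborhood of $\tau$ in $F$ as we like.

The foliation lifts to a foliation of $F\times\RR$ along which every path in $F$ can be lifted. Over $P_v$ this is because the fibers of $P_v\times S^1$ are compact. Over $A_e$ it is because, in the universal cover of $T^2\times[0,1]$, each leaf crosses each flow line exactly once. Since $D$ is simply connected, there is then a continuous function $f\colon D\to\RR$ such that the points $\Phi_{f(q)}(q)$, for $q\in D$, all lie in one leaf. Consider the maps
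\[
\iota_\sigma(q)=\Phi_{\sigma f(q)}(q),\qquad\sigma\in[0,1].
\]
Distinct points of $\tau$ lie on distinct orbits of $\Phi$: over $P_v$ the orbits are fibers, and over $A_e$ the flow preserves the coordinate $s$. So each $\iota_\sigma$ is injective on $\tau$. Each $\iota_\sigma$ is also locally injective, uniformly in $\sigma$, because $\Phi$ is transverse to $F$. By compactness, if $D$ is thin enough then the $\iota_\sigma$ form an isotopy of embedded disks transverse to $\Phi$. Each of these disks meets the orbit $c_i$ only in $\iota_\sigma(q_i)$. Extend to an ambient isotopy preserving every $c_i$, and let $\Fol$ be the pullback of the foliation by its final map.
\end{proof}

\section{The manifolds associated to plane graphs}\label{sec:criterion}

\subsection{Definition of the decorated graph}
Recall the integer $N$ fixed in Section~\ref{sec:clasp}.

\begin{definition}\label{def:hat}
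Let $H$ be a finite, connected plane graph with integer weights $a(v)\geq-1$. The weighted graph $\widehat H$ is obtained by subdividing each edge of $H$ with three new vertices $p,j,p'$, in this order and all of weight $0$, and assigning pendants as follows:
\begin{itemize}
\item each vertex of $H$ has four pendants $2/3$;
\item each $p$ and $p'$ has four pendants $2/3$ and one pendant $1/N$;
\item each $j$ has $3N-3$ pendants $2/3$.
\end{itemize}
\end{definition}

All the masses of $\widehat H$ are positive, so $Y(\widehat H)$ is a rational homology sphere.

\begin{lemma}\label{lem:minimal}
If $H$ contains no saturated tree, then $a(S)\geq-1$ for every set $S$ of vertices spanning a connected subgraph of $H$.
\end{lemma}

\begin{proof}
Otherwise, choose a subtree $T$ of total weight at most $-2$ with as few vertices as possible. It has at least two vertices. Removing any edge splits it into two subtrees, each of weight at least $-1$. So both have weight exactly $-1$, and $T$ has weight $-2$. Removing a vertex $v$ therefore leaves $\deg_T(v)$ subtrees of weight $-1$. Hence $a(v)-\deg_T(v)=-2$, and $T$ is saturated.
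\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose that $H$ has no saturated tree. A connected set of vertices of $\widehat H$ meets the vertices of $H$ in a set with the same total weight, which is either empty or connected in $H$. By Lemma~\ref{lem:minimal} and Proposition~\ref{prop:L-space}, $Y(\widehat H)$ is an L-space.

Now suppose that $T$ is a saturated tree, and extend it to a spanning tree of $H$. Call the edges of $H$ outside this spanning tree the \emph{closing edges}. For each closing edge, with subdivision vertices $p,j,p'$, change $\widehat H$ as follows:
\begin{itemize}
\item delete $j$, together with its pendants and its two edges;
\item remove the pendant $1/N$ from $p$ and from $p'$;
\item raise the weights of $p$ and $p'$ from $0$ to $1$.
\end{itemize}
The result is a weighted tree $\Gamma$. It contains the subdivision of $T$, which is saturated because the new vertices on it have weight $0$ and degree $2$. So Proposition~\ref{prop:tree} applies to $\Gamma$.

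Next we compare the diagrams of $\Gamma$ and $\widehat H$ near a closing edge. Choose coordinates in which $U_p$ and $U_{p'}$ appear as the lines $\{x=\mp2,\ z=0\}$, the disk $D$ appears as the strip of $\Pi$ between them, and $U_j$ is a small circle about the origin in $\Pi$. Blow down the two crossing circles at $j$. This raises the coefficients of $U_p$ and $U_{p'}$ to $1$, and that of $U_j$ to $2$. It also makes the left arc of $U_j$ wind once around $U_p$, and the right arc wind once around $U_{p'}$. The two twists have the same handedness, and $U_j$ traverses its two arcs in opposite $y$-directions. So, in projection to the $xz$-plane, it goes around the two points $(\pm2,0)$ in opposite senses. In other words, $U_j$ becomes a knot $J$ as in Section~\ref{sec:clasp}. The circles for the two pendants $1/N$ can be taken to be $c_-$ and $c_+$.

Thus $Y(\widehat H)$ is obtained from $Y(\Gamma)$ by replacing a copy of $V$ by $V_N$ for each closing edge. These copies are disjoint. Each is a regular neighborhood of $c_-\cup\beta\cup c_+$, where $\beta$ is an arc in $D$ along the closing edge, and a neighborhood of $\beta$ in $D$ is a leaf of $\omega_0$.

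Let $\Fol$ be the foliation given by Proposition~\ref{prop:tree}, where the $c_i$ are all of the circles $c_\pm$. Then $c_-$ and $c_+$ are closed transversals, crossing $D$ in the same direction, and $\beta$ lies in a leaf. So a thin neighborhood of $c_-\cup\beta\cup c_+$ consists of two solid tori foliated by meridian disks, joined by a $1$-handle foliated by strips parallel to $D$. Parametrize $c_-$ and $c_+$ by $\RR/\ZZ$ so that the holonomy along $\beta$ matches the two parametrizations over the width of the band of $Q$. This identifies the neighborhood with $(V,\omega_0)$ as a foliated manifold.

This identification can be chosen isotopic to the given embedding of $V$. Indeed, the two agree on $c_-\cup\beta\cup c_+$, and both frame $\beta$ by $D$. They can differ only in the framings of $c_\pm$, and those are corrected by twists along meridian disks, which preserve $\omega_0$.

Replace each $(V,\omega_0)$ by the foliated manifold $V_N$ of Lemma~\ref{lem:clasp}. We obtain a co-oriented foliation of $Y(\widehat H)$. If there are no closing edges, it is $\Fol$, which is taut. Otherwise every leaf of $\Fol$ meets a copy of $V$, so every new leaf meets a copy of $V_N$. By Lemma~\ref{lem:clasp}, it then meets a closed transversal $b_\pm$. So the foliation is taut.
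\end{proof}

\section{The knots associated to immersed arcs}\label{sec:arcs}

Identify $\Pi\setminus\{0\}$ with the annulus $\mathbb A=(\RR/\ZZ)\times\RR$, and let $\mathbb A_n=(\RR/n\ZZ)\times\RR$ be its $n$-fold cover. For a weighted graph $G\subset\mathbb A$, let $G_n\subset\mathbb A_n$ be its preimage, with the lifted weights and pendants. Let $K$ be the $z$-axis together with $\infty$, viewed as a knot in $Y(G)$.

\begin{lemma}\label{lem:cover}
If $Y(G)$ is a rational homology sphere, then $K$ is null-homologous and $\Sigma_n(Y(G),K)\cong Y(G_n)$.
\end{lemma}

\begin{proof}
Each component of the surgery link lies in a ball disjoint from $K$. So linking number with $K$ in $S^3$ descends to a homomorphism $H_1(Y(G)\setminus K)\to\ZZ$ which takes the meridian to $1$. This shows that $K$ is null-homologous. It also shows that $\Sigma_n(Y(G),K)$ is obtained by lifting the surgery diagram to the $n$-fold cover of $S^3$ branched along $K$. Each component lifts to $n$ components with the same coefficient, and together these form the diagram of $G_n$.
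\end{proof}

\subsection{The graph associated to a family of arcs}
Call a smooth immersed arc in $\mathbb A$ \emph{generic} if its only self-intersections are transverse double points, away from its endpoints. Let $\gamma_1,\dots,\gamma_k$ be generic arcs lying in disjoint horizontal sub-annuli, numbered from bottom to top. Assume that each of them contains a loop which winds once around $\mathbb A$.

\begin{definition}\label{def:arc-graph}
The graph $H=H(\gamma_1,\dots,\gamma_k)$ has the following vertices on each arc:
\begin{itemize}
\item the two endpoints, of weight $-1$;
\item each double point, of weight $0$;
\item four \emph{gates} of weight $2$ near each double point, one on each of the four half-branches;
\item a highest and a lowest point of the arc, of weight $0$ (unless they are endpoints).
\end{itemize}
The sub-arcs between consecutive vertices are edges. In each of the four quadrants at a double point, add a \emph{corner} vertex of weight $-1$, joined to the two gates bounding that quadrant. Finally, for each $i<k$, add a \emph{spacer} vertex of weight $1$, joined to the highest point of $\gamma_i$ and the lowest point of $\gamma_{i+1}$.
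\end{definition}

With the gates and corners close enough to the double points, $H$ is a plane graph. It is connected and contains a cycle winding once around $\mathbb A$. So every cover $H_n$ is connected.

\begin{proposition}\label{prop:arcs}
The graph $H_n$ contains a saturated tree if and only if some $\gamma_i$ lifts to an embedded arc in $\mathbb A_n$.
\end{proposition}

\begin{proof}
Suppose that a lift $\tilde\gamma$ is embedded. Let $T$ consist of $\tilde\gamma$ and the two corner edges at each gate on $\tilde\gamma$. At each double point of $H_n$ that it meets, $\tilde\gamma$ uses two opposite gates, so each of the four corners is used exactly once. Thus $T$ is a tree. Its endpoints and corners have degree $1$, its gates have degree $4$, and its other vertices have degree $2$. So $T$ is saturated.

Conversely, let $T$ be saturated. We record three consequences of~\eqref{eq:saturated}.
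\begin{enumerate}
\item No spacer lies in $T$, since a spacer has only two edges and would need three. So a highest or lowest point of weight $0$ in $T$ uses both of its edges along the arc.
\item A gate in $T$ uses all four of its edges. Since a corner in $T$ has degree $1$, two gates bounding the same quadrant cannot both lie in $T$.
\item A double point in $T$ uses two of its edges. By (2), they lead to opposite gates.
\end{enumerate}
The tree $T$ has at least one edge. If it contains a corner edge then it contains a gate, so in any case it contains an edge on some lift $\tilde\gamma$ of some $\gamma_i$. By (1), (2) and (3), it contains the next edge of $\tilde\gamma$ in each direction, and hence all of $\tilde\gamma$. If $\tilde\gamma$ passed twice through a double point, then $T$ would contain all four gates there, contradicting (2). So $\tilde\gamma$ is embedded.
\end{proof}

\subsection{Proof of the realization theorem}
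Given a smooth function $f$ on a compact interval, call a positive integer $l$ a \emph{chord} of $f$ if $f(x+l)=f(x)$ for some $x$. The arc $x\mapsto(x\bmod1,f(x))$ lifts to an embedded arc in $\mathbb A_n$ if and only if no multiple of $n$ is a chord. The following is a form of L\'evy's example~\cite{Levy}.

\begin{lemma}\label{lem:chords}
Let $m\geq2$ and $M\geq1$ be integers. There is a smooth function $f_m$ on $[-M,M]$, defining a generic arc in $\mathbb A$, such that no multiple of $m$ is a chord, and every $l\leq M$ not divisible by $m$ is a chord.
\end{lemma}

\begin{proof}
Let $f(x)=-\cos(2\pi x/m)+\epsilon x$ with $\epsilon>0$ small, and put $g_l(x)=f(x+l)-f(x)$. If $m$ divides $l$ then $g_l=\epsilon l>0$. If $l\leq M$ and $m$ does not divide $l$, then
\[
g_l(0)=1-\cos(2\pi l/m)+\epsilon l>0,\qquad
g_l(-l)=\cos(2\pi l/m)-1+\epsilon l<0,
\]
so $g_l$ has a zero. Only $l\leq2M$ can be chords, so these are finitely many open conditions on $f$. They persist under a small perturbation that makes the arc generic.
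\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\max L$. For each $m\leq2M$ with $m\notin L$, let $\gamma_m$ be the arc given by Lemma~\ref{lem:chords}. There is at least one such $m$, namely $2M$. Each is at least $2$, because $1\in L$. In particular $1$ is a chord of $f_m$, so $\gamma_m$ contains a loop winding once around $\mathbb A$. Translate these arcs vertically into disjoint sub-annuli, let $H$ be the graph of Definition~\ref{def:arc-graph}, and put $Y=Y(\widehat H)$.

The construction in Definition~\ref{def:hat} commutes with passing to $\mathbb A_n$. So Lemma~\ref{lem:cover} gives
\[
\Sigma_n(Y,K)\cong Y(\widehat{H_n}),
\]
and this is a rational homology sphere.

Suppose $n\in L$. Since $L$ is closed under taking divisors, none of the integers $m$ divides $n$. Also $n\leq M$, so $n$ is a chord of every $f_m$. Hence no $\gamma_m$ lifts to an embedded arc in $\mathbb A_n$. By Proposition~\ref{prop:arcs} and Theorem~\ref{thm:criterion}, $\Sigma_n(Y,K)$ is an L-space. For $n=1$, this says that $Y$ is an L-space.

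Suppose $n\notin L$. If $n\leq2M$ then $\gamma_n$ lifts to an embedded arc in $\mathbb A_n$, and if $n>2M$ then every $\gamma_m$ does. By the same two results, $\Sigma_n(Y,K)$ carries a co-oriented taut foliation.

Finally, a rational homology sphere with a taut foliation is irreducible. A closed connected summand of the exterior of $K$ would lift to $n$ summands of $\Sigma_n(Y,K)$. Taking $n\notin L$ shows that the exterior is irreducible.
\end{proof}

\subsection{An example}
For $L=\{1,3\}$, the smallest set that violates~\eqref{eq:interval}, a single arc suffices. Let
\[
f(x)=\cos(\pi x)+\epsilon x,\qquad x\in\bigl[\tfrac14,\tfrac{15}4\bigr],
\]
with $\epsilon>0$ small. Then $f(x+2)-f(x)=2\epsilon$, while for odd $l$ we have
\[
f(x+l)-f(x)=-2\cos(\pi x)+\epsilon l.
\]
For $l=1$ this has three zeros, near $x=\frac12$, $\frac32$ and $\frac52$. For $l=3$ it has one zero, near $x=\frac12$. The interval is too short for any longer chord. So the arc has four double points, and its chords are exactly $1$ and $3$.

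In the resulting manifold $Y=Y(\widehat H)$, the axis $K$ has the following covers. The manifolds $Y$ and $\Sigma_3(Y,K)$ are L-spaces. The manifolds $\Sigma_2(Y,K)$ and $\Sigma_n(Y,K)$, for $n\geq4$, carry co-oriented taut foliations.

\section{Knots in the 3-sphere}\label{sec:sphere}

Our examples have non-trivial first homology. Indeed, $\det M(G)$ is at least the product of the masses, so by~\eqref{eq:order} each vertex of $\widehat H$ contributes a factor greater than $1$ to a lower bound for $|H_1(Y)|$. This comes from the pendants, which are needed in both halves of Theorem~\ref{thm:criterion}. They keep the masses positive throughout the deletion--contraction argument, and they supply the slopes used in Lemma~\ref{lem:clasp}. We do not know how to dispense with them, and~\eqref{eq:interval} remains open for knots in $S^3$. We also do not know whether the knots in Theorem~\ref{thm:main} can be chosen hyperbolic, and we have not determined the left-orderability of the fundamental groups of their covers.

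One feature of the interval rule does survive in our construction. An arc has only finitely many integer chords, so once one of our covers fails to be an L-space, all covers of sufficiently large degree fail as well. It is natural to ask whether, for every null-homologous knot in an L-space, the set $\Lset(K)$ is either finite or the set of all positive integers. If so, and if $\Lset(K)$ is always closed under taking divisors, then Theorem~\ref{thm:main} and the unknot together exhibit all of the sets $\Lset(K)$.

\begin{thebibliography}{HRRW20}

\bibitem[Ago23]{Agol} I.~Agol, \emph{Chainmail links and L-spaces}, 2023, arXiv:2306.10918.

\bibitem[BBG19]{BBG} M.~Boileau, S.~Boyer, and C.~McA. Gordon, \emph{Branched covers of quasi-positive links and L-spaces}, J. Topol. \textbf{12} (2019), arXiv:1710.07658.

\bibitem[BC17]{BC} S.~Boyer and A.~Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017).

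\bibitem[BGH24]{BGH} S.~Boyer, C.~McA. Gordon, and Y.~Hu, \emph{Cyclic branched covers of Seifert links and properties related to the ADE link conjecture}, 2024, arXiv:2402.15914.

\bibitem[BGW13]{BGW} S.~Boyer, C.~McA. Gordon, and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

\bibitem[BH19]{BH} S.~Boyer and Y.~Hu, \emph{Taut foliations in branched cyclic covers and left-orderable groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), arXiv:1711.04578.

\bibitem[Bow16]{Bowden} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016).

\bibitem[BRW05]{BRW} S.~Boyer, D.~Rolfsen, and B.~Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem[Cal01]{Calegari} D.~Calegari, \emph{Leafwise smoothing laminations}, Algebr. Geom. Topol. \textbf{1} (2001).

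\bibitem[CKR19]{CKR} V.~Colin, W.~Kazez, and R.~Roberts, \emph{Taut foliations}, Comm. Anal. Geom. \textbf{27} (2019).

\bibitem[EHN81]{EHN} D.~Eisenbud, U.~Hirsch, and W.~Neumann, \emph{Transverse foliations of Seifert bundles and self homeomorphism of the circle}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem[GL14]{GL} C.~Gordon and T.~Lidman, \emph{Taut foliations, left-orderability, and cyclic branched covers}, Acta Math. Vietnam. \textbf{39} (2014), arXiv:1406.6718.

\bibitem[HLL22]{HLL} K.~Hendricks, T.~Lidman, and R.~Lipshitz, \emph{Rank inequalities for the Heegaard Floer homology of branched covers}, Doc. Math. \textbf{27} (2022), arXiv:2007.03023.

\bibitem[HM18]{HM} M.~Hedden and T.~E. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. \textbf{324} (2018), arXiv:1501.01284.

\bibitem[Hop37]{Hopf} H.~Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. \textbf{9} (1937).

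\bibitem[HRRW20]{HRRW} J.~Hanselman, J.~Rasmussen, S.~D. Rasmussen, and L.~Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. \textbf{156} (2020).

\bibitem[JN85]{JN} M.~Jankins and W.~Neumann, \emph{Homomorphisms of Fuchsian groups to $\mathrm{PSL}(2,\RR)$}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem[Juh15]{Juhasz} A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, New ideas in low dimensional topology, World Scientific, 2015.

\bibitem[KR17]{KR} W.~Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017).

\bibitem[L\'ev34]{Levy} P.~L\'evy, \emph{Sur une g\'en\'eralisation du th\'eor\`eme de Rolle}, C. R. Acad. Sci. Paris \textbf{198} (1934).

\bibitem[N\'em17]{Nemethi} A.~N\'emethi, \emph{Links of rational singularities, L-spaces and LO fundamental groups}, Invent. Math. \textbf{210} (2017).

\bibitem[OS04]{OSgenus} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. \textbf{8} (2004).

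\bibitem[OS05a]{OSlens} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem[OS05b]{OSdouble} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005).

\end{thebibliography}

\end{document}
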